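\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{subsection}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\uw}{\underline{\omega}}
\newcommand{\uz}{\underline{\zeta}}

\title{A Short Proof of the Local Cut Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernshteyn's Local Cut Lemma is a statement about random cuts in directed graphs that implies both the Lov\'asz Local Lemma and many results first obtained by entropy compression. Its original proof builds an infinite sequence of weight functions, establishes an approximate form of the conclusion for each of them by induction, and passes to the limit. We prove the lemma in full generality by maximizing a single ratio and summing the union bound along a single path. No induction, limit, or auxiliary lemma is needed. A few more lines extend the result to countable digraphs and give a short proof of the Local Action Lemma.
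\end{abstract}

\tableofcontents

\section{Introduction}

Many existence proofs in combinatorics come down to showing that a random object can avoid a long list of unlikely events, each of which depends on only a few of the others. The standard tool for this task is the \emph{Lov\'asz Local Lemma} (LLL) of Erd\H{o}s and Lov\'asz~\cite{EL}; see also~\cite{AS}. The algorithmic proof of the LLL by Moser and Tardos~\cite{MT} gave rise to the \emph{entropy compression method}, which, when tailored to a specific problem, often beats the LLL itself. Examples include the work of Grytczuk, Kozik, and Micek~\cite{GKM} on nonrepetitive sequences and of Esperet and Parreau~\cite{EP} on acyclic edge colorings.

Bernshteyn found two general theorems that contain the LLL together with improvements of this kind: first the \emph{Local Action Lemma}~\cite{LAL}, and then the \emph{Local Cut Lemma} (LCL)~\cite{LCL}. The LCL concerns a random set $A$ of vertices in a digraph with edge weights $\omega$. Under a local condition on the weights, it gives $\Pr(y\in A)\leq \Pr(x\in A)\cdot\omega(xy)$ for every edge $xy$. The proof in~\cite{LCL} iterates a monotone operator to produce weight functions $\omega_0\leq\omega_1\leq\cdots\leq\omega$, shows that
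\[
\Pr(y\in A)\leq \Pr(x\in A)\cdot\omega_n(xy)+\omega_{n+1}(xy)-\omega_n(xy)
\]
for all $n$, and lets $n\to\infty$. It takes five auxiliary statements, four of them proved by induction, to obtain convergence and to control the error terms. We know of no other proof of the full statement in the literature.

Short arguments are available in more restricted settings. The closest are the counting method of Rosenfeld~\cite{Ros} and its general formulation for hypergraph colorings by Wanless and Wood~\cite{WW}. Like the classical proof of the LLL, they use induction on the size of a subset of a ground set. The LCL, however, allows arbitrary digraphs and weights, and this induction does not reach that generality (see Remark~\ref{remk:induction}).

The purpose of this paper is to prove the full LCL directly. We fix a vertex $x$ and let $c$ be the largest value, over all directed paths starting at $x$, of the probability that the last vertex lies in $A$ divided by the weight of the path. By the union bound, along any such path the probability grows at most $c$ times as fast as the weight. Hence the ratio can reach $c$ only if it already equals $c$ at $x$, and this is the assertion of the LCL.

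Two ingredients are borrowed. The union bound for a single edge, with conditioning on a vertex reachable from its head, comes from Bernshteyn's proof~\cite[Subsection~2.2]{LCL}. Comparing two functions at a point where their ratio is largest is a classical device, familiar from maximum principles (see, e.g.,~\cite{PW}). Our contribution is the observation that, for the ratio above, the single-edge bounds telescope, which makes the approximation scheme unnecessary.

Section~\ref{sec:LCL} contains the statement of the LCL and its complete proof. Section~\ref{sec:applications} gives two further uses of the argument: an extension to countable digraphs (Subsection~\ref{subsec:countable}) and a proof of the Local Action Lemma (Subsection~\ref{subsec:LAL}).

\section{The Local Cut Lemma}\label{sec:LCL}

\subsection{Statement of the LCL}

The definitions and notation in this subsection are those of~\cite{LCL}. Let $D$ be a \emph{digraph}, that is, a finite directed multigraph, with vertices $V$ and edges $E$. We write $E(x,y)$ for the set of edges from $x$ to $y$, and $E^s$ for the set of ordered pairs $xy$ with $E(x,y)\neq\emptyset$. The set $R_D(x)$ consists of the vertices that can be reached from $x$ by a directed path. Paths of length zero are allowed, so $x\in R_D(x)$.

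\begin{defn}
Call $A\subseteq V$ \emph{out-closed} if no edge goes from $A$ to $V\setminus A$. For such $A$, an \emph{$A$-cut} is a set $F\subseteq E$ that meets $E(x,y)$ whenever $xy\in E^s$, $x\notin A$, and $y\in A$.
\end{defn}

\begin{defn}\label{defn:weight}
Given $\omega\colon E^s\to[1;+\infty)$, the \emph{weight} of a directed path $v_0\to\cdots\to v_k$ is $\prod_{i=0}^{k-1}\omega(v_iv_{i+1})$, the empty product being $1$. For $z\in R_D(x)$, we denote by $\uw(x,z)$ the minimum weight of a directed path from $x$ to $z$.
\end{defn}

Since $\omega\geq1$, deleting cycles from a walk does not increase the product of its edge weights. Therefore,
\begin{equation}\label{eq:triangle}
\uw(x,z)\leq\uw(x,v)\cdot\uw(v,z)\qquad\text{for all } v\in R_D(x) \text{ and } z\in R_D(v).
\end{equation}

\begin{defn}\label{defn:risk}
Let $A\subseteq V$ and $F\subseteq E$ be random sets on a common probability space, and let $\omega\colon E^s\to[1;+\infty)$. The \emph{risk} to an edge $e\in E(x,y)$ is
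\[
\rho^{A,F}_\omega(e)\coloneqq\min_{z\in R_D(y)}\Pr(e\in F\mid z\in A)\cdot\uw(x,z).
\]
\end{defn}

A probability conditioned on a null event is taken to be $0$, so $\Pr(P\cap Q)=\Pr(P\mid Q)\Pr(Q)$ holds for all events $P$ and $Q$.

\begin{theo}[Local Cut Lemma; Bernshteyn~{\cite[Theorem~2.5]{LCL}}]\label{theo:main}
Let $D$ be a digraph, and let $A\subseteq V$ and $F\subseteq E$ be random sets such that, almost surely, $A$ is out-closed and $F$ is an $A$-cut. Suppose that $\omega\colon E^s\to[1;+\infty)$ satisfies
\begin{equation}\label{eq:main}
\omega(xy)\geq1+\sum_{e\in E(x,y)}\rho^{A,F}_\omega(e)\qquad\text{for all } xy\in E^s.
\end{equation}
Then $\Pr(y\in A)\leq\Pr(x\in A)\cdot\omega(xy)$ for all $xy\in E^s$.
\end{theo}

Applications usually rely on the following consequence, which our proof delivers at the same time.

\begin{corl}[{\cite[Corollary~2.6]{LCL}}]\label{corl:positive}
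Under the hypotheses of Theorem~\ref{theo:main}, every $x\in V$ and $z\in R_D(x)$ satisfy
\[
\Pr(x\in A)\geq\frac{\Pr(z\in A)}{\uw(x,z)}.
\]
In particular, $\Pr(x\in A)$ is positive whenever $\Pr(z\in A)$ is.
\end{corl}

\subsection{Proof of the LCL}\label{subsec:proof}

Write $p(v)\coloneqq\Pr(v\in A)$. Fix $x\in V$ and set
\[
c\coloneqq\max_{z\in R_D(x)}\frac{p(z)}{\uw(x,z)}.
\]
We will show that $c\leq p(x)$. This is Corollary~\ref{corl:positive}, and it implies Theorem~\ref{theo:main} because $\uw(x,y)\leq\omega(xy)$ for $xy\in E^s$.

Take a directed path $x=v_0\to\cdots\to v_k$, and let $w_i$ be the weight of its initial segment $v_0\to\cdots\to v_i$, so that $w_0=1$. Let $0\leq i<k$, $e\in E(v_i,v_{i+1})$, and $z\in R_D(v_{i+1})$. The definition of $c$ and~\eqref{eq:triangle} give $p(z)\leq c\,w_i\,\uw(v_i,z)$. As $A$ is out-closed, $v_{i+1}\in A$ almost surely implies $z\in A$, and so
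\[
\Pr(e\in F\text{ and }v_{i+1}\in A)\,\leq\,\Pr(e\in F\mid z\in A)\,p(z)\,\leq\, c\,w_i\Pr(e\in F\mid z\in A)\,\uw(v_i,z).
\]
Minimizing over $z$ turns the right-hand side into $c\,w_i\,\rho^{A,F}_\omega(e)$. If $v_{i+1}\in A$ but $v_i\notin A$, then almost surely some $e\in E(v_i,v_{i+1})$ belongs to the cut $F$. Hence the union bound and~\eqref{eq:main} yield
\[
p(v_{i+1})-p(v_i)\,\leq\, c\,w_i\sum_{e\in E(v_i,v_{i+1})}\rho^{A,F}_\omega(e)\,\leq\, c\,w_i\bigl(\omega(v_iv_{i+1})-1\bigr)\,=\,c\,(w_{i+1}-w_i).
\]
Summing over $0\leq i<k$, we get
\begin{equation}\label{eq:path}
p(v_k)-p(x)\leq c\,w_k-c.
\end{equation}
Now apply this to a path of minimum weight from $x$ to a vertex that attains the maximum in the definition of $c$. For that path $p(v_k)=c\,w_k$, so~\eqref{eq:path} says that $c\leq p(x)$. \qed

\begin{remk}\label{remk:induction}
For comparison, the induction used for the LLL and in~\cite{Ros,WW} would treat an edge $xy$ by assuming that $p(z)\leq p(y)\,\uw(y,z)$ is already known for all $z\in R_D(y)$. This requires $D$ to be acyclic. It also requires~\eqref{eq:main} to hold with the factor $\uw(x,z)$ in the risk replaced by $\omega(xy)\,\uw(y,z)$, which can be larger. Neither restriction matters for the special case~\cite[Theorem~3.1]{LCL}, in which the vertices are the subsets of a finite set, but Theorem~\ref{theo:main} imposes neither. In the proof above, the role of the inductive hypothesis is played by the inequality $p(z)\leq c\,\uw(x,z)$, which holds by definition.
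\end{remk}

\section{Applications}\label{sec:applications}

For combinatorial applications of the LCL we refer to~\cite{LCL}. This section records two applications of its new proof.

\subsection{Countable digraphs}\label{subsec:countable}

In Subsection~\ref{subsec:proof}, finiteness served only to ensure that the extrema are attained. Since probabilities are at most $1$, we can do without it.

\begin{theo}\label{theo:countable}
Theorem~\ref{theo:main} and Corollary~\ref{corl:positive} remain true when $V$ and $E$ are countable, with the minima in Definitions~\ref{defn:weight} and~\ref{defn:risk} replaced by infima.
\end{theo}

\begin{proof}
Fix $x$ and define $c$ as before, with a supremum in place of the maximum. Equivalently, $c$ is the supremum of $p(v_k)/w_k$ over all finite directed paths starting at $x$; in particular, $p(x)\leq c\leq1$. The derivation of~\eqref{eq:path} is unchanged, except that we take an infimum over $z$. Put $\delta\coloneqq c-p(x)$, so that $0\leq\delta\leq c$. By~\eqref{eq:path}, every path starting at $x$ satisfies
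\[
(1+\delta)\,p(v_k)\,\leq\, p(v_k)+\delta\,\leq\, c\,w_k.
\]
Dividing by $w_k$ and taking the supremum gives $(1+\delta)c\leq c$. Thus $\delta^2\leq\delta c\leq0$, and $c=p(x)$.
\end{proof}

\subsection{The Local Action Lemma}\label{subsec:LAL}

The Local Action Lemma is proved in~\cite{LAL} by analyzing an infinite random process on words, and its quantitative form is then deduced from an auxiliary instance. Our argument gives the quantitative form at once.

Let $M$ be a finite or countable monoid, generated by $B\subseteq M$, that acts by measurable maps $x\mapsto\alpha.x$ on a measurable space $\mathcal X$. Let $\mathcal G\subseteq\mathcal X$ be a measurable set with $\alpha.\mathcal G\subseteq\mathcal G$ for all $\alpha\in M$, and let $X$ be a random element of $\mathcal X$. For each $\beta\in B$, fix a measurable map $g_\beta\colon\{x\in\mathcal X\setminus\mathcal G:\beta.x\in\mathcal G\}\to M$, and put
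\[
P(\beta,\alpha)\coloneqq\sup_{\gamma\in M}\Pr\bigl(g_\beta(\gamma.X)=\alpha\bigm|\alpha\beta\gamma.X\in\mathcal G\bigr).
\]
Here the event $g_\beta(\gamma.X)=\alpha$ includes the requirement that $\gamma.X$ lie in the domain of $g_\beta$. Given $\zeta\colon B\to[1;+\infty)$, let $\uz(\alpha)$ be the infimum of $\prod_{i=1}^k\zeta(\beta_i)$ over all factorizations $\alpha=\beta_k\cdots\beta_1$ with $k\geq0$ and $\beta_1,\ldots,\beta_k\in B$.

\begin{theo}[Local Action Lemma; Bernshteyn~\cite{LAL}]
Suppose that
\[
\zeta(\beta)\geq1+\sum_{\alpha\in M}P(\beta,\alpha)\,\uz(\alpha\beta)\qquad\text{for all }\beta\in B.
\]
Then $\Pr(X\in\mathcal G)\geq\Pr(\gamma.X\in\mathcal G)/\uz(\gamma)$ for all $\gamma\in M$.
\end{theo}

\begin{proof}
Let $p(\gamma)\coloneqq\Pr(\gamma.X\in\mathcal G)$ and $c\coloneqq\sup_{\gamma\in M}p(\gamma)/\uz(\gamma)$, so that $p(1)\leq c\leq1$. Given $\beta_1,\ldots,\beta_k\in B$, put $\gamma_i\coloneqq\beta_i\cdots\beta_1$ and $w_i\coloneqq\zeta(\beta_1)\cdots\zeta(\beta_i)$. Fix $0\leq i<k$ and write $\beta\coloneqq\beta_{i+1}$. The difference $p(\gamma_{i+1})-p(\gamma_i)$ is the probability that $\gamma_i.X$ lies in the domain of $g_\beta$, and on this event $\alpha\beta\gamma_i.X\in\mathcal G$ for every $\alpha\in M$. Since $\uz(\alpha\beta\gamma_i)\leq w_i\,\uz(\alpha\beta)$, splitting the event according to the value of $g_\beta(\gamma_i.X)$ gives
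\[
p(\gamma_{i+1})-p(\gamma_i)\,\leq\,\sum_{\alpha\in M}P(\beta,\alpha)\,p(\alpha\beta\gamma_i)\,\leq\, c\,w_i\sum_{\alpha\in M}P(\beta,\alpha)\,\uz(\alpha\beta)\,\leq\, c\,(w_{i+1}-w_i).
\]
Summing over $i$ and setting $\delta\coloneqq c-p(1)$, we obtain $(1+\delta)\,p(\gamma_k)\leq p(\gamma_k)+\delta\leq c\,w_k$. The supremum of $p(\gamma_k)/w_k$ over all finite sequences of generators is $c$, so $(1+\delta)c\leq c$. As in the proof of Theorem~\ref{theo:countable}, this forces $c=p(1)$.
\end{proof}

\end{document}
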